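\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UnSat}{{\rm UnSat}}

\title{Paths to Stability in Unknown Decentralized Control Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In decentralized control, several stations act on one linear system, and each station sees only its own output. It has long been known which systems can be stabilized in this way when the model is available. When the model is unknown, existing guarantees rely on communication between the stations or on structural assumptions about the subsystems and their coupling. A basic question is whether anything of this kind is needed: can one local rule stabilize every system that could be stabilized with full knowledge of the model? We show that it can. Our randomized rule uses only the station's own measurements and the dimensions of its own input and output. With probability one it switches finitely many times and drives the disturbance-free state to zero exponentially. It tolerates adversarial disturbances of unknown size, with a nearly linear gain, and a variant with vanishing dither settles on an exponentially stable closed loop. The proof adapts an idea from satisficing paths in games: an unsatisfied station first makes matters worse, until every station that it can influence is unsatisfied too.
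\end{abstract}

\section{Introduction}

Decentralized control is the study of dynamical systems that are operated by several decision makers, called stations, with different information. In the linear model, each station $i=1,\dots,n$ measures an output $y^i_t=C_ix_t$ and chooses an input $u^i_t$, and the state of the plant moves to $x_{t+1}=Ax_t+\sum_iB_iu^i_t$. The stations exchange no messages. Their first task is to bring the state to zero.

Two special cases of this task are well understood. If the plant is known, the stations can succeed exactly when it has no unstable \emph{quotient fixed modes} \cite{anderson1981,khargonekar1994,gong1997}. If the plant is unknown but there is only one station, a universal controller succeeds on every stabilizable and detectable plant \cite{martensson1985,martensson1986}. That controller tries compensators one after another, and moves on whenever the accumulated size of its signals passes a threshold.

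The two difficulties do not combine easily. A universal controller for $n$ stations must search through \emph{profiles} of local compensators, and nobody is in a position to conduct the search. A station with a quiet output has no reason to move, although its compensator may be the obstacle. The stations that do move do so at unrelated times, so a correct choice by one of them may be discarded before the others have made theirs. This paper is concerned with the following question.

\begin{center}
\textit{Is there a single local rule that, when run by stations that neither communicate nor know anything about the plant, stabilizes every plant that decentralized control can stabilize at all?}
\end{center}

To our knowledge the question was open even for two stations, and even for plants known to admit a stabilizing time-invariant decentralized compensator.

\medskip\noindent\textbf{Contributions.} We construct such a rule (Theorem~\ref{thm:main}). It needs no bound on the order or the parameters of the plant, no knowledge of the number of stations, no station identities and no common starting time. The plant may be non-minimum phase, strongly coupled, and subject to adversarial disturbances. The only hypothesis is one that is necessary even for a known plant. With a vanishing dither, the final closed loop is exponentially stable, also under Gaussian noise (Theorem~\ref{thm:dither}). Continuous-time plants are covered by sampling, for all but countably many sampling periods (Corollary~\ref{cor:ct}). Randomization cannot be removed from a rule shared by all stations.

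The key idea comes from Yongacoglu, Arslan, Pavel and Y\"uksel \cite{yongacoglu2024}. They reach a Nash equilibrium by moving only unsatisfied players: they first enlarge the unsatisfied set until it is maximal, and then solve the problem restricted to that set. Their path is selected by an analyst who knows the game. We show that, in a linear plant, stations that know nothing can follow the analogous path by themselves, with a probability that does not decay as the search goes on.

\medskip\noindent\textbf{Notation.} We write $[n]=\{1,\dots,n\}$, and $|\cdot|$ for the Euclidean norm and the induced matrix norm. Time is indexed by $t=0,1,2,\dots$. A linear map is \emph{stable} if its spectral radius is less than one. Maps on the zero space count as stable.

\paragraph{Related Work.} For known plants, Wang and Davison \cite{wang1973} identified fixed modes as the obstruction to time-invariant decentralized stabilization, and Corfmat and Morse \cite{corfmat1976} brought out the role of strong connectivity. Stations can also signal to one another through the plant \cite{kobayashi1978}, and periodic feedback removes some fixed modes \cite{anderson1981}. The exact condition is due to Khargonekar and \"Ozg\"uler \cite{khargonekar1994} for periodic controllers and to Gong and Aldeen \cite{gong1997} for general ones. Our Lemmas~\ref{lem:necessary} and~\ref{lem:periodic} are versions of these results, proved here for completeness. Recent designs avoid the obstruction by adding a communication network \cite{kim2020,zhao2026}.

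For unknown plants and one station, switching through a list of compensators at thresholds of a monitoring signal goes back to M{\aa}rtensson \cite{martensson1985}, Fu and Barmish \cite{fu1986}, and Miller and Davison \cite{miller1989}. We use this device at each station. With several stations, the classical adaptive schemes assume subsystems of a special form, with weak or structured interconnections \cite{ioannou1986,gavel1989,zhang2000,wen2009}, and some also exchange outputs or centralize the adaptation \cite{datta1991,sezer2004}. Closest to our setting is the switching control of Aghdam and Davison, which treats a known finite family of plants and uses either a weak communication link \cite{aghdam2003} or a hierarchical structure \cite{aghdam2007}. In the online learning literature, Yu, Ho and Wierman \cite{yu2023} stabilize unknown networks under adversarial disturbances. They assume local state measurements, a known topology, a known compact parameter set, a known disturbance bound and delayed communication. We assume none of these, although their method is far more practical when it applies.

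In games, keeping a satisfactory strategy and otherwise searching at random is the principle behind regret testing \cite{foster2006} and satisficing paths \cite{yongacoglu2023,yongacoglu2024}. The spread of discontent from one agent to another is also central to trial and error learning \cite{young2009,marden2014}, where it rests on an interdependence assumption. These works do not face an unstable state, which keeps growing while the agents search.

\section{Multi-channel linear systems}\label{sec:model}

A \emph{plant} with $n$ stations and state space $\rr^d$ is a list of real matrices $(A,(B_i,C_i)_{i\in[n]})$. It evolves by
\begin{equation}\label{eq:plant}
x_{t+1}=Ax_t+\sum_{i\in[n]}B_iu^i_t+w_t,\qquad y^i_t=C_ix_t+v^i_t,
\end{equation}
where $w$ and $v$ are disturbances. Omitting the station index denotes the stacked object, as in $B,C,u_t,y_t$.

\medskip\noindent\textbf{Description of operation.} Station $i$ is switched on at an arbitrary fixed time $t_i\ge0$. Before then it records nothing and applies $u^i_t=0$. Afterwards it follows a \emph{local rule}, which selects $u^i_t$ as a measurable function of $y^i_{t_i},\dots,y^i_t$ and a random seed. We put $t_*=\max_it_i$.

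\begin{definition}
A profile of local rules \emph{regulates} the plant if, for $w=v=0$ and every $x_0$, we have $x_t\to0$ almost surely.
\end{definition}

For $U\subseteq[n]$, let
\[
\RR_U=\sum_{j\in U}\sum_{l\ge0}{\rm im}(A^lB_j),\qquad \NN_U=\bigcap_{i\in U}\bigcap_{l\ge0}\ker(C_iA^l),
\]
with $\RR_\varnothing=0$ and $\NN_\varnothing=\rr^d$. Both subspaces are $A$-invariant. The \emph{influence graph} has an edge $j\to i$, for $j\neq i$, if $C_iA^lB_j\neq0$ for some $l\geq0$. By the Cayley--Hamilton theorem, one can then take $l<d$. A set $U$ is \emph{closed} if no edge leaves it, that is, if $\RR_U\subseteq\NN_{[n]\setminus U}$.

\begin{definition}\label{def:adm}
The plant is \emph{admissible} if, for every closed $U\subseteq[n]$, the map induced by $A$ on $\NN_{[n]\setminus U}/\RR_U$ is stable.
\end{definition}

This is a geometric form of the known condition from \cite{khargonekar1994,gong1997}. The choices $U=[n]$ and $U=\varnothing$ say that $(A,B)$ is stabilizable and that $(A,C)$ is detectable. If the graph is strongly connected, nothing else is required. The next lemma is proved in Appendix~\ref{app:necessary}.

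\begin{lemma}\label{lem:necessary}
If some profile of local rules regulates the plant, then the plant is admissible. This holds even if the rules depend on the plant and share their random seed.
\end{lemma}

\subsection{A satisficing rule}

We first describe the compensators among which a station searches.

\begin{definition}
A \emph{filter} for station $i$ consists of a period $P\ge1$ and matrices $(K_{\theta,s})_{0\le\theta,s<P}$ with rational entries. When started at time $t'$, it produces the inputs
\[
u^i_t=\sum_{s=0}^{P-1}K_{(t-t')\bmod P,\;s}\;y^i_{t-s},
\]
where unrecorded outputs are read as zero. Its \emph{size} is $\max\{P,\max_\theta\sum_s|K_{\theta,s}|\}$.
\end{definition}

Suppose that every station runs a filter, and let $P$ be a common multiple of the periods. For $t\ge t_*+P$, the vector $X_t=(x_t,y_{t-1},\dots,y_{t-P+1})$ obeys a recursion
\begin{equation}\label{eq:loop}
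X_{t+1}=D_tX_t+e_t,\qquad D_{t+P}=D_t,
\end{equation}
where $e_t$ is linear in $(w_t,v_t)$ with periodic coefficients. The closed loop is \emph{exponentially stable} if the product $D_{t+P-1}\cdots D_t$ is stable.

There are countably many filters of given input and output dimensions. For each pair of dimensions, fix a probability distribution that charges all of them. At each time $t$, station $i$ has private \emph{coins} $(\xi^i_t,\kappa^i_t)$. Here $\xi^i_t$ is a vector of fair signs $\pm1$, of the same dimension as $u^i_t$, and $\kappa^i_t$ is a filter drawn from the fixed distribution. All signs and all draws are independent.

The rule has two parameters, $p\in[1,\infty]$ and $\beta\ge0$, which select the class of disturbances to be tolerated. The reader may keep $p=2$ and $\beta=0$ in mind. Define
\[
g_t=(1+t)^\beta,\qquad \|h\|=\big\|(|h_t|/g_t)_{t\ge0}\big\|_{\ell^p},\qquad L_m=2^{m^3},\qquad a_m=2^{m^2}L_m .
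\]
The \emph{monitor} of station $i$ is
\[
M^i_t=\big\|(|y^i_s|/g_{s-t_i})_{t_i\le s\le t}\big\|_{\ell^p}.
\]
Its \emph{level} at time $t$ is the largest $m\ge1$ with $M^i_t\ge L_m$. The level is $0$ if there is no such $m$, or if $t<t_i$. Levels never decrease.

\begin{definition}[Satisficing rule]\label{def:rule}
At each time $t\geq t_i$, station $i$ reads $y^i_t$, updates its level, and acts as follows.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item While its level is $0$, it applies $u^i_t=0$.
\item If its level has just risen, to $m$ say, it \emph{switches}. It abandons what it was doing and begins a \emph{burst}, applying $u^i_s=a_m\,g_{s-t_i}\,\xi^i_s$ for $s=t,\dots,t+m-1$.
\item At time $t+m$ it starts the filter $\kappa^i_{t+m}$, or the zero filter if $\kappa^i_{t+m}$ has size greater than $m$.
\end{enumerate}
A burst or a filter is interrupted only by a further rise of the level.
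\end{definition}

Thus a station keeps its filter for as long as its own output is satisfactory. When the output is not satisfactory, the station's first response is to inject noise much larger than anything it has seen.

The disturbances may be chosen by an adversary who knows the plant and the rule, but not the future coins. Formally, there is a random element $\omega$ independent of the coins. The state $x_0$ is a function of $\omega$, the vector $v_t$ is a function of $\omega$ and the coins of times before $t$, and $w_t$ is a function of $\omega$ and the coins of times up to and including $t$. We call such data \emph{causal}, and we measure their size by
\[
R=|x_0|+\|w\|+\|v\| .
\]

\section{Universal stabilization without communication}\label{sec:result}

\begin{theorem}\label{thm:main}
Let the plant be admissible, and let every station follow the satisficing rule. Suppose that the data are causal and that $R<\infty$ almost surely.
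\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Almost surely, every station switches finitely many times and $\|x\|+\|u\|<\infty$.
\item For all $\epsilon,\delta>0$ there is a constant $c_{\epsilon,\delta}$, independent of the data, such that for all $r\ge0$,
\[
\pp\big(R\le r\text{ and }\|x\|+\|u\|>c_{\epsilon,\delta}(1+r)^{1+\epsilon}\big)\le\delta .
\]
\item If $p<\infty$, $\beta=0$ and $w=v=0$, then almost surely $x_t$ and $u_t$ tend to zero exponentially fast.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:necessary} and part (c), the rule with $p=2$ and $\beta=0$ regulates every plant that any profile of local rules regulates.

\medskip\noindent\textbf{Proof sketch.} Suppose first that the influence graph is strongly connected, and consider the first time that some station reaches a high level $m$. Call a station unsatisfied once it has reached level $m$. Unsatisfied stations apply signs of amplitude $a_m$, while all other inputs are of order at most $mL_m$, which is much smaller. Along an edge leaving the unsatisfied set, a single sign therefore cannot go unnoticed for both of its values. So the unsatisfied set grows with probability at least $1/2$ in every $d$ steps, until it is maximal. The bursts are too weak to push anyone to level $m+1$. All stations now draw fresh filters, and with a probability independent of $m$ they draw a stabilizing profile, after which nobody reaches level $m+1$. A general plant splits into strongly connected blocks, each of which sees the earlier ones as a disturbance.

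\medskip\noindent\textbf{Additional notation.} The letter $c$ denotes positive constants that may change from line to line. They depend on the plant, the rule and the times $t_i$, but not on $m$ or on the data. The phrase ``$m$ is large'' means that $m$ exceeds such a constant. Let $\FF_t$ be the $\sigma$-field generated by $\omega$ and the coins of times before $t$, so that $x_t$, $y_t$ and the levels at time $t$ are $\FF_t$-measurable. Let $\tau_m$ be the first time at which some station has level at least $m$, with $\tau_m=\infty$ if there is none.

We use two elementary estimates. First, if station $i$ is on and has level $k<m$ at time $t$, then
\begin{equation}\label{eq:quiet}
|y^i_s|\le L_mg_t\quad(t_i\le s\le t),\qquad |u^i_t|\le c\,mL_mg_t .
\end{equation}
The first bound holds because $M^i_t<L_m$. The second holds during a burst because $a_k\le L_{k+1}\le L_m$, and under a filter because the filter has size at most $k$. The bound on $u^i_t$ is trivial for a station that is off.

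Second, if a fixed exponentially stable recursion \eqref{eq:loop} holds for $T\le t<\sigma$, then
\begin{equation}\label{eq:young}
\big\|(|X_t|/g_t)_{T\le t\le\sigma}\big\|_{\ell^p}\le c\,\big(|X_T|/g_T+\|e\|\big).
\end{equation}
Indeed, $|X_t|\le c\rho^{t-T}|X_T|+c\sum_{s=T}^{t-1}\rho^{t-1-s}|e_s|$ for some $\rho<1$. Divide by $g_t$, use that $g$ is nondecreasing, and apply Young's convolution inequality.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{remark}
The graph, the unsatisfied set and the target filters below appear only in the analysis. The stations never learn them.
\end{remark}

\begin{proof}
We prove (a) and (b) in a special case, then in general, and deduce (c) at the end.

\medskip\noindent\textbf{Case 1:} the influence graph is strongly connected, $(A,B)$ is stabilizable and $(A,C)$ is observable. The target of the search is supplied by the following lemma, proved in Appendix~\ref{app:periodic}.

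\begin{lemma}\label{lem:periodic}
In Case 1 there are filters $K^1_\star,\dots,K^n_\star$, with a common period $P$, such that the closed loop is exponentially stable when every station uses the coefficients with phase $\theta=t\bmod P$ at time $t$.
\end{lemma}

Observability also gives the following fact.
\begin{enumerate}[label=(O)]
\item For $t\ge t_*+d$, the state $x_t$ is a fixed linear function of $(y_s,u_s,w_s,v_s)_{t-d\le s<t}$. For each of the finitely many $t<t_*+d$, it is a linear function of $x_0$ and $(u_s,w_s)_{s<t}$.
\end{enumerate}

The main claim is that there is a constant $\pi\in(0,1)$ such that, if $m$ is large and $R\le L_m$ surely, then
\begin{equation}\label{eq:claim}
\pp(\tau_{m+1}<\infty)\le(1-\pi)\,\pp(\tau_m<\infty).
\end{equation}
Fix such an $m$, write $\tau=\tau_m$ and $\sigma=\tau_{m+1}$, and work on the event $\tau<\infty$. Note that $|w_t|,|v_t|\le L_mg_t$ for all $t$. For $t\ge\tau$, define
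\[
\UnSat_t=\{i:\text{station $i$ has level at least $m$ at time $t$}\},\qquad
H_t=\max_{\tau\le s\le t}\frac{|x_s|+|y_s|}{g_s}.
\]

\smallskip\noindent\emph{Step 1: the bursts cause no further rise.} Before time $\tau$ all levels are below $m$. So \eqref{eq:quiet} and (O) give $H_\tau\le cmL_m\le ca_m$. Whenever
\begin{equation}\label{eq:input}
|u_s|\le c\,(a_m+H_s)\,g_s ,
\end{equation}
the plant equation gives $H_{s+1}\le c(a_m+H_s)$. Hence, if $\tau\le t\le\tau+2m$ and \eqref{eq:input} holds for $\tau\le s<t$, then
\begin{equation}\label{eq:growth}
H_t\le2^{cm}a_m,\qquad \max_iM^i_t\le L_m+c\,(2m+1)H_t\le2^{cm}a_m .
\end{equation}
Here we used that $g_s\le c\,g_{s-t_i}$ for $s\ge t_i$. Since $L_{m+1}=2^{2m^2+3m+1}a_m$, every bound of the form $2^{cm}a_m$ is less than $L_{m+1}$ when $m$ is large.

Suppose that $\sigma\le\tau+m$. At each time $s$ with $\tau\le s<\sigma$, every station either has level below $m$ or is still in its level-$m$ burst, because that burst began at time $\tau$ or later. So \eqref{eq:input} holds at these times, and \eqref{eq:growth} with $t=\sigma$ contradicts the definition of $\sigma$. Thus $\sigma>\tau+m$ for every realization of the coins. In particular, for $\tau\le t<\tau+m$, every station in $\UnSat_t$ is in its level-$m$ burst at time $t$.

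\smallskip\noindent\emph{Step 2: the unsatisfied set grows until it is maximal.} Put $s_k=\tau+t_*+kd$ for $0\le k\le n-1$. These are stopping times, all stations are on at time $s_0$, and $s_{n-1}<\tau+m$ when $m$ is large. Let $s=s_k$ with $k\le n-2$. We show that, if $\UnSat_s\neq[n]$, then
\begin{equation}\label{eq:grow}
\pp\big(\UnSat_{s+d}\supsetneq\UnSat_s\,\big|\,\FF_s\big)\ge1/2 .
\end{equation}

Fix $\omega$ and the coins before time $s$. The set $\UnSat_s$ is non-empty, so strong connectivity gives an edge $j\to i$ with $j\in\UnSat_s$ and $i\notin\UnSat_s$. Choose $l<d$ and an index $b$ such that the $b$-th column of $C_iA^lB_j$ is nonzero. Its norm is at least $\gamma$, the least norm of a nonzero column among the finitely many matrices of this form.

Compare two runs whose coins differ only in the $b$-th sign of $\xi^j_s$, and suppose that $\UnSat_{s+d}=\UnSat_s$ in both. In each run,
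\[
y^i_{s+l+1}=C_iA^{l+1}x_s+\sum_{t=s}^{s+l}C_iA^{s+l-t}(Bu_t+w_t)+v^i_{s+l+1}.
\]
The state $x_s$ is the same in both runs. By Step 1, the stations in $\UnSat_s$ are in their bursts at times $s,\dots,s+l$, so their inputs agree in the two runs except for the flipped sign. The remaining inputs obey \eqref{eq:quiet} in both runs. The two values of $y^i_{s+l+1}$ therefore differ by at least
\[
2\gamma\,a_m\,g_{s-t_j}-c\,mL_m\,g_{s+d}.
\]
On the other hand, station $i$ has level below $m$ at time $s+l+1$ in both runs, so the two values differ by at most $2L_mg_{s+d}$. As $g_{s+d}\le c\,g_{s-t_j}$, we obtain $2^{m^2}\le cm$, which is false for large $m$.

Thus the unsatisfied set grows in at least one run of each pair. Flipping a fair sign preserves the law of the coins, so \eqref{eq:grow} follows. Applying it for $k=0,\dots,n-2$, the event
\[
E=\{\tau<\infty,\ \UnSat_{s_{n-1}}=[n]\}
\]
has probability at least $2^{-(n-1)}\pp(\tau<\infty)$.

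\smallskip\noindent\emph{Step 3: a joint move to a stabilizing profile.} On $E$, station $i$ reaches level $m$ at some time $\tau^i$ with $\tau\le\tau^i<\tau+m$. Let $E'\subseteq E$ be the event that, for every $i$, the coin $\kappa^i_{\tau^i+m}$ is the cyclic shift of $K^i_\star$ that matches the phase $(\tau^i+m)\bmod P$. The event $E$ and the times $\tau^i$ are determined by $\FF_{\tau+m}$, and the coins in question belong to times $\tau+m$ or later. Each $K^i_\star$ has at most $P$ cyclic shifts, each of positive probability. Hence $\pp(E')\ge\pi\,\pp(\tau<\infty)$ for a constant $\pi\in(0,1)$. We take $m$ to be at least the size of every $K^i_\star$, so that none of these draws is rejected.

We claim that $\sigma=\infty$ on $E'$. Suppose not. At each time $s$ with $\tau+m\le s<\sigma$, station $i$ is either in its level-$m$ burst or running $K^i_\star$ in the correct phase. The filter reads only outputs from time $\tau$ onward, since $m\ge P$. So \eqref{eq:input} holds for all $\tau\le s<\sigma$. With $T=\tau+2m$, it follows from \eqref{eq:growth} that $\sigma>T$, and that $H_T$ and all monitors at time $T$ are at most $2^{cm}a_m$.

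All bursts have ended by time $T$. For $T\le t<\sigma$ the system is therefore the exponentially stable loop of Lemma~\ref{lem:periodic}. From \eqref{eq:young} and $y_t=Cx_t+v_t$ we get
\[
\max_iM^i_\sigma\le2^{cm}a_m+c\,(H_T+R)<L_{m+1}
\]
for large $m$. This contradicts the definition of $\sigma$ and proves \eqref{eq:claim}.

\smallskip\noindent\emph{Step 4: conclusion of Case 1.} Now let the data be as in the theorem, and fix $r\ge0$. Go through $x_0,v_0,w_0,v_1,w_1,\dots$ in order. Replace by zero the first term that would raise the running value of $R$ above $r$, together with all later terms. The new data are causal, have size at most $r$ surely, and produce the same trajectory on $\{R\le r\}$. Let $m$ be the least integer that is large in the above sense and satisfies $L_m\ge r$. Applying \eqref{eq:claim} to the new data at $m,m+1,\dots,m+k-1$ gives
\begin{equation}\label{eq:tail}
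\pp(R\le r,\ \tau_{m+k}<\infty)\le(1-\pi)^k .
\end{equation}
Letting $k\to\infty$ and then $r\to\infty$ shows that the highest level $\Lambda$ ever reached is almost surely finite. Each station switches at most $\Lambda$ times.

The recorded output of each station has norm at most $L_{\Lambda+1}$. Its input consists of at most $\Lambda$ bursts, each of length at most $\Lambda$, and of the outputs of filters of size at most $\Lambda$. In particular, outside the bursts, $|u^i_t|\le\Lambda\sum_{s<\Lambda}|y^i_{t-s}|$, where only recorded outputs are counted. So $\|u\|\le c\Lambda^2L_{\Lambda+1}$, and (O) gives
\[
\|x\|+\|u\|\le c\,(\Lambda+1)^2L_{\Lambda+1}+cR .
\]
This proves (a). For (b), choose $k$ with $(1-\pi)^k\le\delta$. On $\{R\le r\}$ and outside the event in \eqref{eq:tail}, we have
\[
\Lambda+1\le m+k\le(\log_2(1+r))^{1/3}+c+k .
\]
Hence $(\Lambda+1)^22^{(\Lambda+1)^3}\le c_{\epsilon,\delta}(1+r)^{1+\epsilon}$, which proves (b).

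\medskip\noindent\textbf{Case 2:} the plant is admissible. List the strongly connected components of the graph as $V_1,\dots,V_q$, so that no edge goes from a later component to an earlier one. For $0\le k\le q$, put
\[
U_k=V_{k+1}\cup\dots\cup V_q,\qquad N_k=\NN_{V_1\cup\dots\cup V_k}.
\]
Each $U_k$ is closed, so $\RR_{U_k}\subseteq N_k$. The subspaces $\rr^d=N_0\supseteq\dots\supseteq N_q$ are $A$-invariant. Choose $Z_k$ with $N_{k-1}=Z_k\oplus N_k$, put $Z_{q+1}=N_q$, and let $x^{(k)}$ denote the component of $x$ in $Z_k$.

In these coordinates $A$ is block lower triangular. For $i\in V_k$, the image of $B_i$ lies in $N_{k-1}$, and $C_i$ vanishes on $N_k$. For $k\le q$ we therefore have
\begin{equation}\label{eq:block}
x^{(k)}_{t+1}=A_{kk}x^{(k)}_t+\sum_{i\in V_k}B_i^{(k)}u^i_t+\bar w^{(k)}_t,\qquad
y^i_t=C_i^{(k)}x^{(k)}_t+\bar v^i_t\quad(i\in V_k).
\end{equation}
Here $\bar v^i_t$ is linear in $v^i_t$ and $x^{(1)}_t,\dots,x^{(k-1)}_t$. The term $\bar w^{(k)}_t$ is linear in $w_t$, in $x^{(1)}_t,\dots,x^{(k-1)}_t$, and in the time-$t$ inputs of $V_1,\dots,V_{k-1}$.

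The plant \eqref{eq:block} is the one induced on $N_{k-1}/N_k$, and it satisfies the hypotheses of Case 1.
\begin{itemize}[itemsep=0pt]
\item It is observable, because $N_{k-1}\cap\NN_{V_k}=N_k$.
\item Its graph is strongly connected, because $C_i^{(k)}A_{kk}^lB_j^{(k)}=C_iA^lB_j$ for $i,j\in V_k$.
\item It is stabilizable. Its state space modulo its reachable subspace is $N_{k-1}/(N_k+\RR_{V_k})$. Since $\RR_{U_{k-1}}=\RR_{U_k}+\RR_{V_k}\subseteq N_k+\RR_{V_k}$, this is a quotient of $N_{k-1}/\RR_{U_{k-1}}$, on which $A$ is stable by admissibility.
\end{itemize}
Its data are causal once the coins of the stations outside $V_k$ are included in $\omega$. Their size $R_k$ satisfies
\[
R_k\le c\,(R+S_1+\dots+S_{k-1}),\qquad\text{where } S_l=\|x^{(l)}\|+\sum_{i\in V_l}\|u^i\| .
\]
By Case 1 and induction on $k$, almost surely every $R_k$ and $S_k$ is finite and every station switches finitely many times.

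The last component $x^{(q+1)}$ is governed by the restriction of $A$ to $N_q$, which is stable by admissibility with $U=\varnothing$. It is driven by $w$, $u$ and the other components. By \eqref{eq:young}, $\|x^{(q+1)}\|\le c(R+S_1+\dots+S_q)$. This proves (a).

For (b), choose $\epsilon'>0$ with $(1+\epsilon')^q\le1+\epsilon$. Apply Case 1 to the blocks in turn, with parameters $\epsilon'$ and $\delta/q$. On $\{R\le r\}$ and outside $q$ events of probability at most $\delta/q$ each, induction gives $S_k\le c_{\epsilon,\delta}(1+r)^{(1+\epsilon')^k}$ for all $k\le q$. Part (b) follows.

\medskip\noindent\textbf{Part (c).} By (a), from some time $T$ onward every station runs one fixed filter, possibly the zero filter. Then $X_{T+kP}=\Phi^kX_T$ for a fixed matrix $\Phi$, where $P$ is a common period. Since $p<\infty$ and $\beta=0$, the bound $\|x\|<\infty$ implies $X_t\to0$. So $X_T$ lies in the sum of the generalized eigenspaces of $\Phi$ whose eigenvalues have modulus less than one. The convergence of $X_t$, and hence of $u_t$, is therefore exponential.
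\end{proof}

\subsection{Learning a stabilizing controller}

Theorem~\ref{thm:main} controls the signals, but the final filters need not make the loop stable. For instance, if $x_0=0$ and there are no disturbances, no station ever moves. A vanishing excitation closes this gap. In the \emph{dithered rule}, station $i$ follows Definition~\ref{def:rule} and, at every time $t\ge t_i$, adds to its input an independent Gaussian vector $\eta^i_t$ with mean zero and covariance $(1+t-t_i)^{-1/2}I$.

\begin{theorem}\label{thm:dither}
Let the plant be admissible, and let every station follow the dithered rule with $p=\infty$ and $0\le\beta<1/4$. Suppose that $(x_0,w,v)$ is independent of the coins and the dither, and that $R<\infty$ almost surely. Then, almost surely, every station switches finitely many times, and the final filters make the closed loop exponentially stable.
\end{theorem}

The proof is in Appendix~\ref{app:dither}. With $\beta=1/8$, one rule covers all bounded disturbances as well as i.i.d.\ Gaussian noise of unknown covariance. If the disturbances tend to zero, then so does the state.

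\subsection{Algorithmic insights from the proof of Theorem~\ref{thm:main}}

Some deliberate deterioration is unavoidable. Consider the admissible plant
\[
x^1_{t+1}=2x^1_t+u^2_t,\qquad x^2_{t+1}=u^1_t,\qquad y^i_t=x^i_t .
\]
Only station 1 sees the unstable mode, and only station 2 can act on it directly. If $x^2_0=0$, the output of station 2 is perfect and reveals nothing about $x^1_0$. Station 1 can help only by spoiling that output.

In the proof, the bursts do this for all stations at once, and they also replace a coordinator. After a burst, all stations of a component hold the same level with constant probability, and each is about to draw a fresh filter. Their separate searches then act as one search over profiles. This relies on the separation of scales $mL_m\ll a_m\ll2^{-cm}L_{m+1}$: a burst is loud enough to be heard, but too quiet to trigger the next round.

\section{Discussion}

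\subsection*{Extension to continuous time}

Consider the plant $\dot x=Ax+\sum_iB_iu^i$, $y^i=C_ix$. Call it admissible if Definition~\ref{def:adm} holds with ``stable'' meaning that all eigenvalues have negative real part. This is the setting of \cite{wang1973,gong1997}.

\begin{corollary}\label{cor:ct}
Let the continuous-time plant be admissible. Suppose that the stations sample at the multiples of $h>0$, hold their inputs between samples, and follow the satisficing rule with $p=2$ and $\beta=0$. For all but countably many $h$, and for every initial state, $x(t)\to0$ exponentially fast almost surely.
\end{corollary}

\begin{proof}
The sampled plant is $(e^{Ah},(\Psi B_i,C_i)_{i\in[n]})$, where $\Psi=\int_0^he^{As}ds$. Exclude the countably many $h$ for which $e^{\lambda h}=e^{\lambda'h}$ for some distinct $\lambda,\lambda'\in{\rm spec}(A)\cup\{0\}$. For the other $h$, the map $\lambda\mapsto e^{\lambda h}$ is injective on the spectrum and has nonzero derivative. By Hermite interpolation, $A$ is a polynomial in $e^{Ah}$. Moreover, $\Psi$ is an invertible polynomial in $A$. Sampling therefore preserves the subspaces $\RR_U$ and $\NN_U$, and with them the closed sets. On each quotient in Definition~\ref{def:adm}, the sampled map is the exponential of $h$ times the original one, so it is stable. Theorem~\ref{thm:main}(c) applies. Between samples, $|x(t)|$ is at most a constant times the norm of the latest sampled state and input.
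\end{proof}

In particular, a period $h$ drawn once from a continuous distribution works for any given admissible plant with probability one.

\subsection*{On randomization}

No deterministic rule shared by all stations is universal. The plant $x_{t+1}=2x_t+u^1_t-u^2_t$, $y^1_t=y^2_t=x_t$ is admissible. If both stations start at time $0$ and follow the same deterministic rule, then $u^1_t=u^2_t$ for all $t$, and so $x_t=2^tx_0$.

\subsection*{On complexity and transients}

By Theorem~\ref{thm:main}(b), the response is nearly linear in the size of the initial state and the disturbances. The constant, however, is enormous, since it reflects the probability of guessing a stabilizing profile. Our result determines what information stabilization requires, and it is not a practical design. Some cost is inherent: even one station that observes the whole state of an unknown plant can be forced to pay a cost exponential in the dimension \cite{chen2021}.

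\subsection*{Open questions and future directions}

We do not know whether the transient can be made singly exponential in the dimension for well-conditioned plants. A natural approach is to use the bursts for identification, in place of blind search.

Our stations need no common starting time, but they do act at a common rate. The filters of Lemma~\ref{lem:periodic} depend on this to stay in phase, and we have not treated continuous-time stations whose clocks drift.

Finally, the rule seeks stability only. It would be interesting to know what control performance can be learned when no station observes a common cost.

\section{Conclusion}

For finite-dimensional linear plants in discrete time, ignorance of the model does not shrink the class of systems that non-communicating stations can stabilize. One randomized local rule succeeds on every admissible plant, and no rule of any kind succeeds on any other. The rule keeps a satisfactory compensator, and otherwise spreads its dissatisfaction through the plant before it searches. The device of enlarging the unsatisfied set, introduced in \cite{yongacoglu2024} to prove that paths to equilibrium exist, thus also gives agents a way to coordinate.

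\appendix
\section*{Appendix: Proofs of the supporting results}

\section{Proof of Lemma~\ref{lem:necessary}}\label{app:necessary}

\begin{proof}
Let $U$ be closed, put $S=[n]\setminus U$, and take $z\in\NN_S$. Run the rules twice with the same seeds, once from $x_0=z$ and once from $x_0=0$. Let $\Delta_t$ be the difference of the two states.

Suppose that $\Delta_0,\dots,\Delta_t\in\NN_S$. Then every station in $S$ has seen the same outputs in both runs, and so applies the same input at time $t$. Hence
\[
\Delta_{t+1}\in A\Delta_t+\RR_U\subseteq\NN_S .
\]
By induction, $\Delta_t\in A^tz+\RR_U$ for all $t$. Almost surely both runs tend to zero, so $A^tz$ tends to zero in $\NN_S/\RR_U$. As $z$ was arbitrary, the induced map is stable.
\end{proof}

\section{Proof of Lemma~\ref{lem:periodic}}\label{app:periodic}

The construction signals through the plant, as in \cite{kobayashi1978,anderson1981}.

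\begin{proof}
If $d=0$, the zero filter will do. Otherwise, we design the inputs over one period $0\le t<P$, for the undisturbed plant with all stations on. Say that a station \emph{knows} a quantity if that quantity is a fixed linear function of the station's outputs so far in the period. Every input will be known to the station that applies it. Consequently, every signal will be a fixed linear function of $x_0$.

\emph{Listening.} All inputs are zero at times $0,\dots,d-1$. Station $j$ then knows the entries of $C_jA^lx_0$ for $l<d$. By observability, $x_0$ is a linear function of these numbers, taken over all $j$.

\emph{Relaying.} Suppose that station $j$ knows a scalar $\alpha$ and that $j\to i$ is an edge. Choose $l<d$ and a vector $f$ with $C_iA^lB_jf\neq0$. Starting at the current time $s$, let all inputs be zero at times $s,\dots,s+d+l$, except that $u^j_{s+d}=\alpha f$. Station $i$ observes $C_iA^kx_s$ for $k<d$. By the Cayley--Hamilton theorem, it then knows $C_iA^kx_s$ for every $k$. Since
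\[
y^i_{s+d+l+1}=C_iA^{d+l+1}x_s+\alpha\,C_iA^lB_jf ,
\]
it knows $\alpha$ at time $s+d+l+1$. The graph is strongly connected, so finitely many such transmissions deliver every number from the listening stage to every station. At some time $P_1$, all stations therefore know $x_0$. At that time $x_{P_1}=Wx_0$ for a fixed matrix $W$.

\emph{Steering.} Choose $F$ such that $A+BF$ is stable. For $P_1\le t<P$, each station applies its own component of $u_t=F(A+BF)^{t-P_1}Wx_0$. Then $x_P=(A+BF)^{P-P_1}Wx_0$. Choose $P$ so large that this matrix has norm less than one.

Repeating the scheme with period $P$ defines filters with real coefficients and with $K_{\theta,s}=0$ for $s>\theta$. The map $X_0\mapsto X_P$ depends only on the component $x_0$, and acts on that component as a contraction, so it is stable. The spectral radius of this map is continuous in the filter coefficients. We may therefore replace the coefficients by nearby rational ones.
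\end{proof}

\section{Proof of Theorem~\ref{thm:dither}}\label{app:dither}

\begin{proof}
By the Borel--Cantelli lemma, $\eta_t\to0$ almost surely. Include $\eta$ in $\omega$, and regard $w+B\eta$ as the disturbance. By Theorem~\ref{thm:main}(a), almost surely the stations settle on fixed filters, and $\sup_t(|x_t|+|y_t|)/g_t<\infty$.

Fix a profile of filters and phases, with common period $P$, whose closed loop is not exponentially stable. Fix also a time $T\ge t_*+P$. There are countably many such choices. It therefore suffices to show that the event $\mathcal E$, that this profile is in use at all times $t\ge T$, has probability zero.

Let $G=\binom{B}{0}$ be the matrix through which the input enters $X_t$. Define
\[
\tilde X_T=X_T,\qquad\tilde X_{t+1}=D_t\tilde X_t+G\eta_t+e_t\quad(t\ge T),
\]
with $D_t$ and $e_t$ as in \eqref{eq:loop} for the fixed profile. On $\mathcal E$ we have $\tilde X_t=X_t$ for all $t\ge T$. It is thus enough to prove that $\sup_t|\tilde X_t|/g_t=\infty$ almost surely. Put
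\[
\Phi=D_{T+P-1}\cdots D_T,\qquad
\Gamma=\big[\,D_{T+P-1}\cdots D_{T+1}G,\ \dots,\ D_{T+P-1}G,\ G\,\big].
\]
Choose a complex row vector $\varphi\neq0$ with $\varphi\Phi=\lambda\varphi$ and $|\lambda|\ge1$.

We claim that $\varphi\Gamma\neq0$. Write $D_t=\bar A+GF_t$, where $\bar A$ describes the evolution of $X_t$ under zero input. The matrix $\bar A$ is block lower triangular, with diagonal blocks $A$ and a nilpotent shift. Suppose that $\varphi\Gamma=0$. Reading the blocks of $\Gamma$ from right to left gives $\varphi\bar A^sG=0$ for $s<P$, and then $\varphi\bar A^P=\varphi\Phi=\lambda\varphi$. The span of the rows $\varphi\bar A^s$, $s<P$, is therefore invariant under $\bar A$ and annihilates $G$, and $\bar A^P$ acts on it as multiplication by $\lambda$. So it contains a left eigenvector of $\bar A$ that annihilates $G$ and has an eigenvalue $\nu$ with $|\nu|\ge1$. Since the shift is nilpotent, this eigenvector has the form $(\psi,0)$, with $\psi\neq0$, $\psi A=\nu\psi$ and $\psi B=0$. This contradicts the stabilizability of $(A,B)$ and proves the claim.

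Now condition on $(X_T,w,v)$, which is independent of $(\eta_t)_{t\ge T}$. Let $\bar\eta_l$ stack the dither at times $T+lP,\dots,T+(l+1)P-1$. Then $\varphi\tilde X_{T+kP}$ equals a constant plus $\sum_{l<k}\lambda^{k-1-l}\varphi\Gamma\bar\eta_l$. Its real and imaginary parts are Gaussian, and their variances add up to at least
\[
k\,|\varphi\Gamma|^2(1+T+kP)^{-1/2}.
\]
One of the two parts therefore has standard deviation at least $c'k^{1/4}$, where $c'>0$ does not depend on $k\ge1$. For each fixed $\varrho>0$, the bound on the Gaussian density gives
\[
\pp\big(|\tilde X_{T+kP}|\le\varrho\,g_{T+kP}\big)=O\big(k^{\beta-1/4}\big)\longrightarrow0\qquad(k\to\infty).
\]
Hence $\pp(\sup_t|\tilde X_t|/g_t\le\varrho)=0$ for every $\varrho$, as required.
\end{proof}

\end{document}
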